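# Uniform bounds for the fibers of skinning maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumas proved that skinning maps without rank-one cusps are finite-to-one, and left open whether the size of the fibers is uniformly bounded. We prove finiteness with rank-one cusps allowed, and we bound the fibers in terms of a hyperbolic volume, uniformly over all manifolds. This gives a bound over the whole Teichmüller space for every manifold with small windows. For acylindrical manifolds it gives a bound depending only on the volume.

## 1. Introduction

Let $(M,E)$ be a compact, connected, oriented pared 3-manifold, where $E\subset\partial M$ is the union of the annuli and tori that become cusps. We assume that $S=\overline{\partial M\setminus E}$ is nonempty and incompressible, and that no non-peripheral curve of $S$ is homotopic into $E$.

Each $X\in\mathcal T(S)$ determines a geometrically finite representation $\rho_X:\pi_1M\to \mathrm{PSL}_2\mathbb C$. Its restriction to a component of $S$ is quasi-Fuchsian and has two invariant discs. The *outer* disc is a component of the domain of discontinuity of $\rho_X(\pi_1M)$. The quotients of the *inner* discs define the skinning map $\sigma_M:\mathcal T(S)\to\mathcal T(\bar S)$.

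### Previous results

Dumas and Kent [DK] showed that skinning maps are nonconstant. The strongest general result on their fibers that I know is Dumas's theorem [Du]: *if $E$ contains no annuli, then every fiber of $\sigma_M$ is finite.* He notes that his proof does not bound the fibers, and that it is unclear whether they are uniformly bounded.

For a single acylindrical manifold, such a bound can be deduced by compactness from his intersection theorem and Thurston's Bounded Image Theorem. That argument does not apply when the skinning image is unbounded or when $M$ varies.

Gaster [Ga] found non-injective skinning maps of pared manifolds with annuli. Kent [Ke] and Brock–Bromberg–Canary–Minsky [BBCM] proved bounds on the skinning *image*.

### New results

Let $P$ be a pants decomposition of $S$, with annular neighborhood $\mathcal N(P)$. Let $D(M,P)$ be the double of $M$ along $\overline{S\setminus \mathcal N(P)}$. Its boundary consists of tori. Put
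$$\operatorname{vol}(M,P)=\tfrac12 v_3\|D(M,P)\|,$$
where $\|\cdot\|$ is simplicial volume and $v_3$ is the volume of a regular ideal tetrahedron. If $M$ has a maximal cusp with $P$ parabolic, this is the volume of its convex core.

**Theorem 1.**

(a) *Every fiber of $\sigma_M$ is finite, also when $E$ contains annuli.*

(b) *For all $\chi,L,V$ there is a number $N=N(\chi,L,V)$, independent of $(M,E)$, with the following property. Suppose that $\chi(S)=\chi$, that $Y\in\mathcal T(\bar S)$ has a pants decomposition $P$ of length at most $L$, and that $\operatorname{vol}(M,P)\le V$. Then*
$$\#\sigma_M^{-1}(Y)\le N .$$

No lower bound on the injectivity radius of $Y$ is assumed, and no bound on its twisting about $P$.

Say that $M$ has *small windows* if every interval bundle in its characteristic submanifold has base an annulus, a Möbius band or a pair of pants. Solid torus pieces are unrestricted.

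**Corollary 2.**

1. *If $E$ contains no annuli and $M$ has small windows, then $\sup_Y\#\sigma_M^{-1}(Y)<\infty$.*
2. *For each $V$ there is a single bound for all fibers of the skinning maps of all hyperbolic 3-manifolds with nonempty closed totally geodesic boundary and volume at most $V$.*
3. *For every $(M,E)$, the function $Y\mapsto\#\sigma_M^{-1}(Y)$ is bounded on each Weil–Petersson bounded set.*

The constant $N$ is not effective. For manifolds with larger windows I obtain (3), but I do not prove a bound over all of Teichmüller space.

### Method

As in [DK, Du], a point of a fiber gives a projective structure on $Y$ whose holonomy extends over $M$. Section 2 shows that these structures are discrete. The argument is an isoperimetric one and is independent of [Du]. It uses Epstein's surfaces [Ep] and is motivated by the renormalized volume of Krasnov and Schlenker [KS]. Sections 3–6 place the fibers in a single definable family of finite sets.

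Here *definable* means definable in $\mathbb R_{\rm an}$. This class contains the semialgebraic sets and the restrictions of analytic maps to compact cubes in their domains. It is closed under Boolean operations, products and projections. We use the following theorem of Gabrielov and van den Dries [vdD]: *the members of a definable family have a uniformly bounded number of connected components.*

The letter $C$ denotes constants that may change from line to line.

## 2. Discreteness

Fix $Y\in\mathcal T(\bar S)$. Let $\mathcal Q(Y)$ be the finite-dimensional space of holomorphic quadratic differentials with at most simple poles at the punctures. Uniformize each component of $Y$ by the upper half-plane, with coordinate $\zeta=x+iy$ and hyperbolic area form $dA$.

A differential $\phi=q\,d\zeta^2$ determines a projective structure whose developing map $f$ has Schwarzian $q$. Put $\nu=-2y^2q$ and $\|\phi\|=\sup|\nu|$.

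Call $\phi$ *extendable* if there is a representation $\rho:\pi_1M\to\mathrm{PSL}_2\mathbb C$ such that:

- on each component of $S$, it is conjugate to the holonomy of $\phi$;
- it maps the group of each torus in $E$ into a conjugate of the translation group.

**Theorem 3.** *A bounded subset of $\mathcal Q(Y)$ contains only finitely many extendable differentials.*

This implies Theorem 1(a). Indeed, the inner discs of a point $X\in\sigma_M^{-1}(Y)$ give an extendable $\phi$, and $\phi$ determines $X$. These differentials are bounded by the Kraus–Nehari inequality.

### 2.1. Two facts about volume

Let $F$ be a piecewise smooth $\rho$-equivariant map from the preimage of $\partial M$ in $\tilde M$ to $\mathbb H^3$. Define $\operatorname{Vol}(F)$ by extending $F$ equivariantly and integrating the pulled-back volume form over $M$. Geodesic homotopy and Stokes' theorem show that the choice of extension does not matter. Areas are unsigned and counted with multiplicity.

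Fix a triangulated compact core $Y_0\subset\operatorname{int}S$. Let $\lambda(F)$ be the total length of the images of its edges.

**Lemma 4.** *If $\rho$ maps the group of each component of $E$ into a conjugate of the translation group, then*
$$|\operatorname{Vol}(F)|\le\tfrac12\operatorname{Area}(F)+C(1+\lambda(F)),$$
*where $C$ is independent of $\rho$ and $F$.*

*Proof.* Let $U$ be a collar of $\partial M\setminus Y_0$, tapered so that it meets $Y_0$ only in $\partial Y_0$. Extend the triangulation of $Y_0$ over $\overline{M\setminus U}$.

Map the new vertices arbitrarily and the new edges to geodesics. In $\mathbb H^3$, the geodesic cone over a path has area at most the length of the path. Each new triangle can therefore be filled, using a straight triangle and at most three cones, with area at most $\pi+\lambda(F)$.

Now extend over the tetrahedra and the components of $U$. In upper half-space coordinates, the volume form has the primitive $-dx_1\wedge dx_2/(2x_3^2)$. This form has norm $\frac12$ and is invariant under translations. So each tetrahedron and each component of $U$ contributes, in absolute value, at most half the area of its boundary. Summing proves the lemma. ∎

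The next lemma is a standard form of the Schläfli, or Chern–Simons, variation formula. Let $(\rho_t,F_t)$ be a smooth family. Identify the oriented Euclidean bundles $F_t^*T\mathbb H^3$ over $\partial M$ smoothly in $t$. Then $e=dF_t$ is a vector-valued 1-form. The $t$-derivative of the Levi-Civita connection is cross product with a vector-valued 1-form $\dot\omega$. Products of forms below include the wedge product.

**Lemma 5.** $\ \frac{d}{dt}\operatorname{Vol}(F_t)=-\frac12\int_{\partial M}e\cdot\dot\omega$.

*Proof.* Extend the maps and the identifications over $M$. We have $d_\nabla e=0$, and the curvature is $\frac12e\times e$. Hence $d_\nabla\dot\omega=e\times\dot e$. The pulled-back volume form is $\frac16e\cdot(e\times e)$, and its derivative is
$$\tfrac12 e\cdot(e\times\dot e)=-\tfrac12d(e\cdot\dot\omega).\qquad∎$$

### 2.2. Epstein surfaces

Let $m_\zeta$ be the Möbius map that agrees with $f$ to second order at $\zeta$. For $r\ge1$, define a Möbius map $g=g_\zeta$ and a point $F(\zeta)\in\mathbb H^3$ by
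$$g_\zeta(w)=m_\zeta\!\left(\frac{\zeta-\bar\zeta w/r}{1-w/r}\right),\qquad F(\zeta)=g_\zeta(j),\qquad j=(0,0,1).$$

Under a deck transformation, $g$ is multiplied on the left by the holonomy. It is multiplied on the right by a rotation fixing $j$, and this rotation does not depend on $(\phi,r)$. So $F$ is equivariant, and the frames $g$ identify the bundles $F^*T\mathbb H^3$ for different $(\phi,r)$.

Regard $\mathfrak{sl}_2\mathbb C$ as the space of quadratic vector fields. From $m_\zeta^{-1}dm_\zeta=\frac q2(z-\zeta)^2\partial_z\,d\zeta$ one computes
$$g^{-1}dg=\Big(r\alpha+\frac{i\,dx}{y}\,w+\frac{\nu\alpha-\bar\alpha}{r}\,w^2\Big)\partial_w,\qquad \alpha=\frac{d\zeta}{2iy}.$$

Consider a field $(c_0+c_1w+c_2w^2)\partial_w$ with $c_1$ imaginary. It moves $j$ with horizontal velocity $c_0-\bar c_2$. The horizontal part of its rotation vector is $i(c_0+\bar c_2)$, up to a fixed sign. Thus $e\cdot\dot\omega=\pm\operatorname{Im}(\bar e\wedge\dot e^*)$, where
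$$e=(r+r^{-1})\alpha-r^{-1}\bar\nu\bar\alpha,\qquad e^*=(r-r^{-1})\alpha+r^{-1}\bar\nu\bar\alpha .$$

Since $\bar\alpha\wedge\alpha=\frac i2dA$, we obtain three facts:

- $F$ is $\frac12(r+r^{-1}+\|\phi\|/r)$-Lipschitz.
- Its area density is $\frac14\big|(r+r^{-1})^2-|\nu|^2/r^2\big|\,dA$.
- Along a path $(\phi_t,r_t)$ we have $\frac12\int_Ye\cdot\dot\omega=\pm\frac d{dt}\Phi(\phi_t,r_t)$, where
$$\Phi(\phi,r)=\frac18\int_Y\Big(r^2-r^{-2}+4\log r+\frac{|\nu|^2}{r^2}\Big)dA .$$

The sign is the same on all components, because all of them are oriented oppositely to $\partial M$.

### 2.3. Closing up the cusps

Suppose that $\phi_t$, $0\le t\le1$, is a smooth path of extendable differentials. Suppose also that $\rho_t$ and the conjugating elements in the definition are smooth in $t$. Let $r_t\geq 1$ be any smooth path.

Use Fuchsian coordinates of period one at the cusps. Truncate $Y$ at a large height $h$, and identify the result with $S$ by stretching vertically outside $Y_0$. We extend $F_t$ over $E$.

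For an annulus of $E$, conjugate so that its core acts by $z\mapsto z+1$. In each of the two adjacent cusps,
$$f_t(\zeta)=\pm\zeta+c(t)+O(e^{-2\pi y}),$$
and the same estimate holds for derivatives. On $y=h$ we can therefore write $g=\tau\circ(z\mapsto hz)\circ k$. Here $\tau$ is translation by $\pm x+c(t)$. The factor $k$ is periodic in $x$ and is $O(e^{-h})$-close, with derivatives, to a Möbius map depending only on $r_t$.

Interpolate $\tau$ and $k$ across the annulus. Then $g^{-1}dg$ and its $t$-derivative are bounded, and their components in the circle direction are $O(1/h)$. So the annulus contributes $O(1/h)$ both to the area and to the integral in Lemma 5.

On a torus of $E$, take $g=\tau\circ(z\mapsto hz)$, where $\tau$ is an equivariant translation-valued function independent of $h$. Its contributions also tend to zero. Lemma 5 now gives
$$\operatorname{Vol}(F_1)-\operatorname{Vol}(F_0)=\pm\big(\Phi(\phi_1,r_1)-\Phi(\phi_0,r_0)\big)+o(1)\qquad(h\to\infty).$$

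Suppose that $R=\|\phi_1\|\ge1$, and take $r_0=1$ and $r_1=\sqrt R$. Apply Lemma 4 to $F_0$ and $F_1$ and let $h\to\infty$. This gives
$$\Phi(\phi_1,\sqrt R)\le\frac18\int_Y\Big(R+2+R^{-1}-\frac{|\nu_1|^2}{R}\Big)dA+C\sqrt R .$$
The constant depends on $M$, $Y$ and $\phi_0$, but not on the path. The terms $\frac18\int R\,dA$ cancel, leaving
$$\frac1{4R}\int_Y|\nu_1|^2\,dA\le C\sqrt R .$$
All norms on $\mathcal Q(Y)$ are equivalent, so the left side is at least $R/C$. We conclude:

$(*)$ *The endpoints of such paths starting at a given $\phi_0$ form a bounded set.*

### 2.4. Proof of Theorem 3

Consider the algebraic variety of tuples consisting of $\rho$, a conjugating element for each component of $S$, and an element conjugating each torus group into the translations. Restriction and conjugation map this variety to $\prod_i\operatorname{Hom}(\pi_1S_i,\mathrm{PSL}_2\mathbb C)$.

The image is a finite union of smooth locally closed subvarieties $W$, over each of which the map has a section on a finite unramified cover. This holds for every morphism of complex varieties, by generic smoothness and Noetherian induction. In particular, smooth paths in $W$ lift smoothly.

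After normalizing the developing maps, holonomy is a holomorphic map $\operatorname{hol}$ on $\mathcal Q(Y)$. Suppose that a positive-dimensional irreducible component $Z$ of $\operatorname{hol}^{-1}(\overline W)$ meets $\operatorname{hol}^{-1}(W)$. Then $Z_{\rm reg}\cap\operatorname{hol}^{-1}(W)$ is a connected manifold, dense in $Z$. By $(*)$, $Z$ is bounded. This contradicts the maximum principle.

So $\operatorname{hol}^{-1}(W)$ consists of isolated points of a closed analytic set, and is therefore locally finite. ∎

## 3. Holonomy on degenerating surfaces

Suppose that Theorem 1(b) fails. Then there are $(M_k,E_k)$, $Y_k$ and $P_k$ satisfying its hypotheses for fixed $\chi,L,V$, with
$$\#\sigma_{M_k}^{-1}(Y_k)\to\infty .$$
We pass to subsequences freely. From now on, constants are independent of $k$ and of the point in the fiber.

We will use Bers's inequality. Let $c$ be a simple closed geodesic of length $\ell$ on $\sigma_M(X)$. Normalize $\rho_X(c)$ as $z\mapsto e^uz$ with $\operatorname{Re}u>0$, where $u$ is the increment of $\log z$ on the inner disc. Then
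$$|u|^2\le 2\ell\operatorname{Re}u,\qquad\text{and hence}\qquad |u|\le2\ell. \tag{1}$$
Indeed, the quotient of the inner disc by $c$ is an annulus of modulus $\pi/\ell$. It embeds, in the homotopy class $u$, in the flat torus $\mathbb C/(u\mathbb Z+2\pi i\mathbb Z)$ of area $2\pi\operatorname{Re}u$.

### 3.1. Parameters

We may assume that $Y_k$ converges componentwise to a stable pointed curve. Let $\mathcal C\to\Delta$ be its Kuranishi family over a polydisc (see [HK]), so that $Y_k=\mathcal C_{s_k}$ with $s_k\to0$. Near each node the family has the form $zw=t$, where $t$ is one of the coordinates of $s$.

Choose local fiber coordinates on $\mathcal C$, using $\log z$ near nodes and punctures. Their relative Schwarzians form a cocycle in $\omega_{\mathcal C/\Delta}^2(D)$, where $D$ is the divisor of punctures. By stability, this bundle has no $H^1$ on the fibers. So the cocycle is a coboundary, and the direct image of the bundle is free.

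We obtain a holomorphic family of projective structures indexed by $(s,\xi)\in\Delta\times\mathbb C^n$ and affine in $\xi$. For $s=s_k$ it consists exactly of the structures given by $\mathcal Q(Y_k)$. Near a node, the Schwarzian in the coordinate $\zeta=\log z$ is a holomorphic function $q(z,w)$. It also depends holomorphically on $\xi$ and on the other coordinates of $s$.

Let $\Xi_k\subset\mathbb C^n$ be the set of parameters coming from $\sigma_{M_k}^{-1}(Y_k)$. Their developing maps are injective, so the Kraus–Nehari inequality gives two conclusions.

1. *The sets $\Xi_k$ are uniformly bounded.* Apply the inequality on a fixed disc in each irreducible component of $\mathcal C_0$. Restriction of differentials to these discs is injective.
2. *At each node, $q(0,0)\to0$ uniformly on $\Xi_k$.* Apply the inequality in the middle of the lifted neck, which is a strip of width tending to infinity. It gives $q(\sqrt t,\sqrt t)\to0$.

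### 3.2. A normal form on the necks

For $\delta>0$, give power series the Banach algebra norm $\sum|c_{mn}|(2\delta)^{m+n}$. Put $\partial=z\partial_z-w\partial_w$. On the curve $zw=t$ this is $d/d\zeta$.

**Lemma 6.** *There is $\varepsilon>0$, independent of $\delta$, with the following property. If $\|q\|<\varepsilon$ and $A=\begin{pmatrix}0&1\\-q/2&0\end{pmatrix}$, then*
$$\partial G=AG-GB$$
*for matrix series $G(z,w)$ and $B(zw)$ of finite norm that depend holomorphically on $q$. Moreover $G$ is invertible, and $B$ has eigenvalues $\pm\kappa$ with $|\kappa|<1/8$.*

*Proof.* Let $A_0$ be the value of $A$ for $q=0$. Write $A=A_0+A_1$, $B=A_0+B_1$ and $G=I+G_1$. Require $B_1$ to contain only monomials $z^mw^n$ with $m=n$, and $G_1$ only those with $m\ne n$. The equation becomes
$$(\partial-\operatorname{ad}A_0)G_1+B_1=A_1+A_1G_1-G_1B_1 .$$

Since $\operatorname{ad}A_0$ is nilpotent, the operators $(l-\operatorname{ad}A_0)^{-1}$ are uniformly bounded for nonzero integers $l$. So the linear operator on the left has a bounded inverse. The contraction principle gives a small solution, holomorphic in $A_1$.

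Finally, $\partial\log\det G=-\operatorname{tr}B$. The left side has no monomials with $m=n$, and the right side has no others. Hence $\operatorname{tr}B=0$. ∎

By (1) and (2) of §3.1, we can choose $\delta$ and a compact definable set $\mathcal K$ of pairs $(s,\xi)$ with two properties. First, $\mathcal K$ contains $\{s_k\}\times\Xi_k$ for large $k$. Second, on $\mathcal K$ we have $\|q\|<\varepsilon$ and $|t|<\delta^2$ at every node. For example, bound $|\xi|$, impose $|q(0,0)|\le\varepsilon/2$, choose $\delta$ small, and then restrict $s$ to a small closed polydisc.

At each node let $\theta=\log(t/\delta^2)$, with $0\le\operatorname{Im}\theta<2\pi$. The *crossing arc* is the segment from $\zeta=\log\delta$ to $\zeta=\log\delta+\theta$. The transfer matrix of $y''+\frac q2y=0$ along it is
$$G(t/\delta,\delta)\,e^{\theta B(t)}\,G(\delta,t/\delta)^{-1}. \tag{2}$$

Let $\ell$ be the length on $Y_k$ of the pinching curve. The neck has modulus at most $\pi/\ell$, so
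$$|\theta|\le C/\ell. \tag{3}$$
For $\xi\in\Xi_k$, the monodromy $e^{2\pi iB}$ has multiplier $e^{\pm4\pi i\kappa}=e^u$. Since $|\kappa|<1/8$ and $u\to0$ by (1), we have $u=\pm4\pi i\kappa$ for large $k$. Then (1) and (3) give
$$|\theta^2\det B|=|\theta\kappa|^2\le C. \tag{4}$$

### 3.3. Markings and definability

Outside the necks $\{|z|,|w|<\delta\}$ the family is smoothly trivial. Choose homeomorphisms from a fixed surface $S$ to $Y_k$ that agree with a trivialization there and send fixed arcs to the crossing arcs.

The hyperbolic metrics converge on compact sets away from the nodes and punctures [HK]. By the collar lemma, $P_k$ contains the pinching curves. Its other curves have bounded length, so they lie in finitely many isotopy classes. We may therefore assume that $P_k$ is a fixed pants decomposition $P$ of $S$.

Write $\theta_k$ for the tuple of values of $\theta$ at $s_k$.

**Proposition 7.** *There are a definable set $\mathcal A$ of triples $(s,\theta,\xi)$ and a definable map*
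$$H:\mathcal A\to\prod_i\operatorname{Hom}(\pi_1S_i,\mathrm{PSL}_2\mathbb C)$$
*with the following properties for large $k$. If $\xi\in\Xi_k$, then $(s_k,\theta_k,\xi)\in\mathcal A$. Whenever $(s_k,\theta_k,\xi)\in\mathcal A$, its image under $H$ is the holonomy of the structure $(s_k,\xi)$.*

*Proof.* Treat $\theta$ as a variable independent of $s$. Define $\mathcal A$ by the conditions $(s,\xi)\in\mathcal K$ and (4).

Each generator of $\pi_1S_i$ is a fixed concatenation of crossing arcs and paths outside the necks. Transfer along the latter is holomorphic near $\mathcal K$, hence definable on $\mathcal K$. The same is true of $B$ and of the two values of $G$ in (2). The remaining factor is
$$e^{\theta B}=\cosh(\theta\kappa)\,I+\frac{\sinh(\theta\kappa)}{\theta\kappa}\,\theta B .$$
Its two coefficients are entire functions of $\theta^2\det B$, which is bounded on $\mathcal A$. So this factor is definable as well.

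These products define $H$ on generators. Finally, remove from $\mathcal A$ the triples at which the surface relations fail. ∎

## 4. A fixed model for the manifolds

Apply characteristic submanifold theory [JS] to the pair $(M,E\cup\mathcal N(P))$. The manifold is atoroidal, and no curve of $P$ is homotopic into $E$. So the Seifert pieces meeting $\mathcal N(P)$ are solid tori.

After adding collars of $\mathcal N(P)$, we obtain disjoint solid tori that meet $\partial M$ exactly in $\mathcal N(P)$. Each complementary *piece* is a pared manifold. Its pared locus consists of its frontier annuli and its part of $E$. The rest of its boundary is a nonempty union of pants of $S\setminus\mathcal N(P)$.

By Thurston's hyperbolization theorem [Mo], a piece is either a product (pants)$\times I$, or has a finite-volume hyperbolic metric whose boundary consists of totally geodesic thrice-punctured spheres. The manifold $D(M,P)$ splits along incompressible tori into the doubles of the pieces and Seifert manifolds. So the volumes of the hyperbolic pieces sum to $\operatorname{vol}(M,P)$.

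In our sequence, the pieces of $M_k$ are thus bounded in number and in volume. Apply the Jørgensen–Thurston theorem [Th, Ch. 5] to their doubles, together with the reflections. Very short geodesics stay away from the mirrors, because a thrice-punctured sphere contains neither very short closed geodesics nor very large embedded discs.

After passing to a subsequence, each piece $R_k$ is therefore obtained from a fixed manifold $R$ of the same type by Dehn filling a fixed, possibly empty, set of tori. All the filling slopes tend to infinity, the filling cores are closed geodesics, and the holonomies converge. In particular,
$$\text{each nontrivial element of }\pi_1R\text{ is nontrivial in }\pi_1M_k\text{ for large }k. \tag{5}$$

A pair of pants has only finitely many homeomorphisms up to isotopy. We may therefore assume that the identifications of the boundary pants of the manifolds $R$ with the pants of $S$ do not depend on $k$.

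Glue the manifolds $R$ to $S$ by these identifications. Call the resulting finite complex $K$, and put $\Gamma=\pi_1K$. Then *$M_k$ is obtained from $K$ by attaching solid tori along a fixed finite set of tori $T$*. These tori are of two kinds:

- *Interior tori* are the filled cusps of the manifolds $R$.
- *Boundary tori* are cyclic unions of annuli of $\mathcal N(P)$ alternating with frontier annuli.

Fix a basis $a,b$ of each $\pi_1T$. The attached solid torus kills $a^pb^q$, where the coprime integers $p,q$ depend on $T$ and $k$.

Each point of $\sigma_{M_k}^{-1}(Y_k)$ gives a representation $\rho$ of $\Gamma$, which we call a *fiber representation*. Its image is discrete and torsion-free.

The core of every attached solid torus is loxodromic under $\rho$. For a boundary torus, a power of the core is a curve of $P$. For an interior torus, the core is not conjugate in $\pi_1R_k$ into the pared locus of $R_k$, which includes the frontier annuli. Hence it is not conjugate in $\pi_1M_k$ into $E_k$.

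## 5. Bounding the logarithms

The equations $\rho(a)^p\rho(b)^q=1$ have unbounded degree, so they do not form a definable family. We replace them by linear equations. Call $(u,v)\in\mathbb C^2$ a *logarithm of $\rho$ on $T$* if, after a conjugation, $\rho(a)$ and $\rho(b)$ are $z\mapsto e^uz$ and $z\mapsto e^vz$.

**Proposition 8.** *There is a constant $C$ with the following property. For every large $k$ and every $T$ there is a set $I_{k,T}$ of at most $C$ integers, such that each fiber representation has a logarithm on $T$ satisfying*
$$|u|,|v|\le C,\qquad pu+qv\in2\pi i\,I_{k,T}.$$

### 5.1. Basepoints

**Lemma 9.** *Let $g,h$ be non-commuting elements of a torsion-free Kleinian group. The set of points moved at most $D$ by both $g$ and $h$ has diameter bounded in terms of $D$. Every nontrivial element of the group moves every such point by at least some $\epsilon(D)>0$.*

*Proof.* Take a sequence of counterexamples, and normalize so that the point $j$ is moved at most $D$. By Jørgensen's theorem, a subsequence of the pairs $(g,h)$ converges to generators of a non-elementary discrete group. If the diameters tended to infinity, this group would fix a point at infinity, which is impossible.

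Suppose instead that nontrivial elements move $j$ by amounts tending to zero. Then suitable nontrivial powers $\gamma$ of them tend to the identity. By the Margulis lemma, $\gamma$ eventually commutes with $g\gamma g^{-1}$ and $h\gamma h^{-1}$. So $g$ and $h$ preserve the fixed set of $\gamma$, again a contradiction. ∎

Given a fixed subgroup of $\Gamma$ with a fixed finite generating set, call a point *central* for it if the $\rho$-images of the generators move the point a bounded distance. If the image of the subgroup is nonabelian, Lemma 9 shows that central points are uniformly thick and lie a bounded distance apart.

**Lemma 10.** *For large $k$, each $\pi_1R$ has a central point for every fiber representation.*

*Proof.* Otherwise, rescaling along a sequence with $k\to\infty$ gives an action of $\pi_1R$ on an $\mathbb R$-tree $\mathsf T$ with no global fixed point [Be].

Arc stabilizers are abelian, by the usual argument. Commutators of elements fixing an arc eventually move the midpoints of the approximating segments by less than the Margulis constant. So the images of any two such commutators eventually commute. By (5), the commutators commute in $\pi_1R$. The stabilizer is thus a solvable subgroup of a torsion-free Kleinian group, and hence is abelian.

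By (1), the boundary curves of each boundary pair of pants have bounded translation length. They are therefore elliptic in $\mathsf T$. By Serre's lemma, each pants group fixes a point. This is already a contradiction if $R$ is a product.

Otherwise, double $R$ along its pants, and consider the Bass–Serre tree of this splitting. Replace the vertices of type $R$ by copies of $\mathsf T$, attach the edges equivariantly at fixed points of the pants groups, and collapse the edges. The fundamental group of the double acts on the resulting tree with abelian arc stabilizers.

The double is a finite-volume hyperbolic 3-manifold. By Morgan and Shalen [MS], every such action of its fundamental group has a global fixed point. Projecting that point to $\mathsf T$ gives a contradiction. ∎

### 5.2. Proof of Proposition 8 for interior tori

Let $x$ be central for the manifold $R$ containing $T$. Write $\rho(a)=\gamma^q$ and $\rho(b)=\gamma^{-p}$, where $\gamma$ is the image of the core. Let $d$ be the distance from $x$ to the axis of $\gamma$.

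The points $\gamma^ix$, for $0\le i\le\max(|p|,|q|)$, are uniformly separated and lie within $C+2d$ of $x$. Since the slopes tend to infinity, we have $d\ge1$ for large $k$.

For $w=w_1+iw_2$ put $\|w\|^2=w_1^2\cosh^2d+w_2^2\sinh^2d$. The displacement $D$ of $x$ under $z\mapsto e^wz$ satisfies
$$\sinh^2\tfrac D2=\sinh^2\tfrac{w_1}2\cosh^2d+\sin^2\tfrac{w_2}2\sinh^2d .$$
We always have $D\le\|w\|$, since $\|w\|$ is the length of a helix from $x$ to its image. When $|w_2|\le\pi$, the formula gives $\|w\|\le\pi\sinh\frac D2$. Choose the logarithm with imaginary parts in $[-\pi,\pi]$. Then $\|u\|,\|v\|\le C$.

Let $\mu$ be a complex length of $\gamma$. Since $x$ is thick and $d\ge1$, the nonzero vectors of the lattice $\mu\mathbb Z+2\pi i\mathbb Z$ have norm bounded below. So the covolume of this lattice, for the norm $\|\cdot\|$, is bounded below.

Write $u=q\mu+2\pi i l$ and $v=-p\mu+2\pi i l'$. Then $pu+qv=2\pi im$, where $m=pl+ql'$ is the determinant of $(u,v)$ in the basis $(\mu,2\pi i)$. Hence $|m|\le C$. ∎

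### 5.3. Proof of Proposition 8 for boundary tori

Let $c_1,\dots,c_n$ be the curves of $P$ on $T$, in cyclic order. Take $a$ to be their common class, and take $b$ to cross each annulus once. Then $q\ne0$, because $a$ is essential in $M_k$. Let $\ell\le L$ be the least of the lengths of the $c_i$ on $Y_k$.

Use initial segments of $b$ as base paths. Then each $c_i$ determines a boundary surface group containing $a$, and two pants subgroups $F_i^-,F_i^+$ on its two sides. Put $F_{n+1}^-=bF_1^-b^{-1}$. For each $i$, the groups $F_i^+$ and $F_{i+1}^-$ lie in a common conjugate of some $\pi_1R$. None of these subgroups depends on $k$.

**Choice of logarithm.** For any point $X$ in the Teichmüller space of $M_k$, normalize $\rho_X(a)$ to have repelling fixed point $0$ and attracting fixed point $\infty$. In the torus $\mathbb C^*/\langle\rho_X(a)\rangle$, the outer discs of our surface groups project to annuli that are equal or disjoint. Each inner annulus is disjoint from the corresponding outer annulus. So all these annuli are homotopic, and they define the same branch $u(X)$ in (1).

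This branch is continuous in $X$. Teichmüller space is simply connected, so we can also choose $v(X)$ continuously. Then $pu+qv=2\pi im$ for an integer $m$ *independent of $X$*. After adding a multiple of $2\pi i$ to $v$, we may assume $|m|\le|q|$. Put $I_{k,T}=\{m\}$.

For fiber representations we claim that
$$|\operatorname{Re}v|\le C|u|/\ell. \tag{6}$$
Assuming this, (1) gives
$$\Big|\frac pq\Big|\frac{|u|^2}{2\ell}\le\Big|\frac pq\Big|\operatorname{Re}u=|\operatorname{Re}v|\le\frac{C|u|}\ell .$$
So $|pu/q|\le 2C$, and hence $|v|\le2\pi+2C$. Also $|u|\le2L$. It remains to prove (6).

Let $\eta(x)=\log|x|$, where $|x|$ is the Euclidean norm in upper half-space. Then $\eta(\rho(b)x)=\eta(x)+\operatorname{Re}v$. We will choose central points $x_i^\pm$ for $F_i^\pm$, put $x_{n+1}^-=\rho(b)x_1^-$, and bound the successive changes in $\eta$.

**Across a piece.** By Lemmas 9 and 10, any central points $x_i^+$ and $x_{i+1}^-$ are thick and lie a bounded distance apart. At distance $d$ from the axis of $\rho(a)$, the displacement of $\rho(a)$ is at most $|u|\cosh d$, and $|\nabla\eta|=1/\cosh d$. Thickness therefore gives $|\nabla\eta|\le C|u|$ along the segment joining the two points. Hence
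$$|\eta(x_i^+)-\eta(x_{i+1}^-)|\le C|u|. \tag{7}$$

**Across $c_i$.** Let $\Omega$ be the inner disc at $c_i$, and let $f$ be the developing map onto it. Let $\operatorname{ret}$ be the nearest point retraction from $\Omega$ to the convex hull of its complement. It is equivariant, and it is Lipschitz for the Poincaré metric with a universal constant [EM].

Consider a fixed basepoint outside the necks. Fixed loops at that point which avoid the necks have bounded length on $Y_k$. So $\operatorname{ret}\circ f$ sends the appropriate lift of the basepoint to a central point for the group these loops generate.

If $c_i$ is not pinched, this gives a single point $x_i^-=x_i^+$ that is central for both $F_i^-$ and $F_i^+$.

If $c_i$ is pinched, let $z^\pm\in\Omega$ be the images of the ends of the lifted crossing arc. Put $x_i^\pm=\operatorname{ret}(z^\pm)$. These points are central for $F_i^\pm$.

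On the lift of the larger neck $\{|z|,|w|<2\delta\}$, the function $\log f(\zeta)$ is univalent. It changes by $\pm u$ under $\zeta\mapsto\zeta+2\pi i$. So on the disc of radius $\log2$ about a point $\zeta$ of the crossing arc, it omits the value $\log f(\zeta)\pm u$. Koebe's quarter theorem gives $|f'/f|\le C|u|$ along the arc. By (3),
$$\big|\log|z^+|-\log|z^-|\big|\le C|u|/\ell .$$

At the ends of the arc, the hyperbolic density of $Y_k$ in the coordinate $\zeta$ is bounded below. The Schwarz lemma then gives
$$\operatorname{dist}(z^\pm,\partial\Omega)\le C|f'|\le C|u|\,|z^\pm|,$$
with $f'$ evaluated at the corresponding end.

The convex hull contains the vertical geodesics over $\partial\Omega\cap\mathbb C$. So $\operatorname{ret}(z)$ lies on a horosphere based at $z$ whose Euclidean radius $r$ is at most $\operatorname{dist}(z,\partial\Omega)$. On that horosphere, $|\eta-\log|z||\le\operatorname{arcsinh}(r/|z|)$. Thus $|\eta(x_i^\pm)-\log|z^\pm||\le C|u|$, and so
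$$|\eta(x_i^+)-\eta(x_i^-)|\le C|u|/\ell. \tag{8}$$

Summing (7) and (8) around $T$, and using $\ell\le L$, proves (6). ∎

## 6. Conclusion

**Proof of Theorem 1(b).** Take as parameters $s$, $\theta$, and real numbers $p_T,q_T,m_T$ for each $T$. To these parameters associate the set $\mathcal S$ of all $\xi$ with $(s,\theta,\xi)\in\mathcal A$ for which some $\rho\in\operatorname{Hom}(\Gamma,\mathrm{PSL}_2\mathbb C)$ satisfies the following conditions.

- On each component of $S$, it is conjugate to the corresponding component of $H(s,\theta,\xi)$.
- It maps the group of each unfilled torus cusp into a conjugate of the translation group.
- On each $T$ it has a logarithm with $|u|,|v|\le C$ and $p_Tu+q_Tv=2\pi im_T$, where $C$ is the constant of Proposition 8.

The exponential function is used only on a fixed compact disc. So by Proposition 7, the sets $\mathcal S$ form a definable family. Let $N_0$ bound their numbers of connected components.

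Now substitute $s_k$, $\theta_k$, the filling slopes of $M_k$, and any integers $m_T$. The third condition forces $\rho$ to factor through $\pi_1M_k$. So $\mathcal S$ is a bounded set of extendable structures on $Y_k$. It is finite by Theorem 3, and therefore has at most $N_0$ points.

By Propositions 7 and 8, for large $k$ the set $\Xi_k$ is covered by those $\mathcal S$ for which every $m_T$ lies in $I_{k,T}$. Hence
$$\#\sigma_{M_k}^{-1}(Y_k)=\#\Xi_k\le N_0\,C^{\#\{T\}} .$$
This contradicts the choice of the sequence. ∎

**Proof of Corollary 2.**

(1) By [BBCM, Theorem 1.1], any curve of $\partial M$ lying outside the window has bounded length on the skinning image. If the windows are small, they meet $S$ in annuli and pairs of pants. So $S$ has a pants decomposition $P$ all of whose curves can be isotoped off the window. Theorem 1(b) applies with this one $P$ to every nonempty fiber.

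(2) Suppose not. By Jørgensen's theorem, a subsequence of counterexamples $M_k$ consists of Dehn fillings of a single manifold $M'$ with totally geodesic boundary, along slopes tending to infinity. The set of filled cusps may be empty.

Kent's Filling Theorem [Ke] says that $\sigma_{M_k}\to\sigma_{M'}$ uniformly in the Teichmüller metric. The image of $\sigma_{M'}$ is bounded, by the Bounded Image Theorem. So a fixed $P$ has uniformly bounded length on the skinning images of the $M_k$. Dehn filling does not increase simplicial volume, so $\operatorname{vol}(M_k,P)\le\operatorname{vol}(M',P)$. This contradicts Theorem 1(b).

(3) By Brock [Br], the Bers pants decompositions of the surfaces in a Weil–Petersson bounded set form a bounded subset of the pants graph. It therefore suffices to show that an elementary move $P\to P'$ increases $\operatorname{vol}(M,P)$ by a bounded amount.

We use Agol's construction [Ag]. Let the move replace $c$ by $c'$ in a one-holed torus or four-holed sphere $W$. Consider $W\times I$, pared along $c\times0$, $c'\times1$ and $\partial W\times I$. This is one of two fixed maximal cusps.

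Glue its convex core to the pieces of $(M,P)$ along the pants of $W\setminus c$. Hyperbolic volume adds under this gluing. The manifold $D(M,P')$ is obtained from the double of the result by attaching Seifert manifolds, possibly solid tori, along tori. This does not increase simplicial volume. Hence $\operatorname{vol}(M,P')\le\operatorname{vol}(M,P)+C$, and Theorem 1(b) applies. ∎

## References

- [Ag] I. Agol, *Small 3-manifolds of large genus*, Geom. Dedicata 102 (2003).
- [Be] M. Bestvina, *Degenerations of the hyperbolic space*, Duke Math. J. 56 (1988).
- [Br] J. Brock, *The Weil–Petersson metric and volumes of 3-dimensional hyperbolic convex cores*, J. Amer. Math. Soc. 16 (2003).
- [BBCM] J. Brock, K. Bromberg, R. Canary, Y. Minsky, *Windows, cores and skinning maps*, arXiv:1601.05482.
- [vdD] L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. 15 (1986).
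- [Du] D. Dumas, *Skinning maps are finite-to-one*, Acta Math. 215 (2015).
- [DK] D. Dumas, R. Kent, *Slicing, skinning, and grafting*, Amer. J. Math. 131 (2009).
- [Ep] C. Epstein, *Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space*, preprint (1984).
- [EM] D. Epstein, A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, LMS Lecture Notes 111 (1987).
- [Ga] J. Gaster, *A family of non-injective skinning maps with critical points*, Trans. Amer. Math. Soc. 368 (2016).
- [HK] J. Hubbard, S. Koch, *An analytic construction of the Deligne–Mumford compactification of the moduli space of curves*, J. Differential Geom. 98 (2014).
- [JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 220 (1979).
- [Ke] R. Kent, *Skinning maps*, Duke Math. J. 151 (2010).
- [KS] K. Krasnov, J.-M. Schlenker, *On the renormalized volume of hyperbolic 3-manifolds*, Comm. Math. Phys. 279 (2008).
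- [Mo] J. Morgan, *On Thurston's uniformization theorem for three-dimensional manifolds*, in The Smith Conjecture, Academic Press (1984).
- [MS] J. Morgan, P. Shalen, *Degenerations of hyperbolic structures III*, Ann. of Math. 127 (1988).
- [Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes.
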